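\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\curl}{\nabla\wedge}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title[H\"older stability of electromagnetic scattering]{A Poincar\'e lemma in boundary layers and H\"older stability of electromagnetic scattering by rough obstacles and screens}
\author{Claude}
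\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the time-harmonic electromagnetic field scattered by a perfect conductor depends on the conductor and on the surrounding medium. Liu, Rondi and Xiao proved uniform bounds and continuous dependence, without a rate, when the exterior of the conductor is described by Lipschitz charts.

We prove H\"older dependence, with respect to the Hausdorff distance between conductors and the $L^1$ distance between coefficients, and we use no charts. The conductor is only required to be linearly locally contractible and annularly connected. This class contains theirs, together with fractal scatterers whose boundaries have dimension arbitrarily close to $3$.

The main tool is a Poincar\'e lemma in boundary layers. For the same class it also gives Maxwell compactness, Mosco convergence of $H(\mathrm{curl})$ spaces and higher integrability of the fields.
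\end{abstract}

\maketitle

\section{Introduction}

Let a perfect conductor occupy a compact set $\Sigma\subset\R^3$ with connected complement $G$. An incident wave $(\E^i,\Hf^i)$ of wavenumber $k>0$ produces a total field $(\E,\Hf)$ such that
\begin{equation}\label{scat}
\left\{\begin{array}{ll}
\curl\E-\rmi k\mu\Hf=0,\quad \curl\Hf+\rmi k\epsilon\E=0&\text{in }G\\
(\E,\Hf)=(\E^i,\Hf^i)+(\E^s,\Hf^s)&\text{in }G\\
\nu\wedge\E=0&\text{on }\partial G\\
x\wedge\Hf^s(x)+|x|\,\E^s(x)\to0&\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
The permittivity $\epsilon$ and the permeability $\mu$ are uniformly elliptic symmetric tensors, equal to the identity outside a ball. We ask how much the field changes when $\Sigma$, $\epsilon$ and $\mu$ change, and what must be assumed on $\Sigma$ for the change to be small.

The closest earlier work is that of Liu, Rondi and Xiao \cite{LRX}, which builds on the acoustic theory of Menegatti and Rondi \cite{MR}. Their scatterers form a class $\hat{\mathcal B}_{scat}$ defined by three requirements. The boundary is a finite union of Lipschitz surfaces, the exterior is locally the image of a box under bi-$W^{1,\infty}$ maps, and $G$ is connected in a quantitative sense. For this class they show that the solutions are uniformly bounded, and that they converge when the data converge \cite[Theorems~5.5 and~5.6]{LRX}. No rate is obtained.

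The later results known to us for the Maxwell system also rest on parametrisations of the boundary. Lamberti and Zaccaron \cite{LZ} prove spectral stability of cavities from uniform Gaffney inequalities. Error estimates and holomorphic dependence are available when the domains are related by suitable transformations, see \cite{AJ,Hen}. The compactness theorem behind the existence theory is known for weak Lipschitz domains \cite{BPS,LSW} and for certain cusps \cite{PWW}. For fractal boundaries, magnetostatics in a Koch cylinder is studied in \cite{Creo}. A trace theory on extension domains is developed in \cite{CCRT}, where the solution of the Maxwell system is left for future work. More is known for scalar equations. We refer to \cite{BZ,FR} for convergence in rough domains, and to \cite{Dav,SS,LMS} for rates in terms of the Hausdorff distance.

We strengthen the main theorems of \cite{LRX} in two ways. First, we obtain a rate. For a fixed incident wave, Theorem~\ref{main} gives
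\[
\|(\E-\E',\Hf-\Hf')\|_{L^2(B_R)}\le C_R\big(d_H(\Sigma,\Sigma')^{\alpha}+\|(\epsilon-\epsilon',\mu-\mu')\|_{L^1}^{\alpha'}\big),
\]
with constants and positive exponents that are uniform over the admissible class. The two scatterers need not be homeomorphic; one may be a screen and the other a thin solid. To our knowledge, this estimate is new already in $\hat{\mathcal B}_{scat}$.

Second, we remove the Lipschitz structure. We assume only that small pieces of $\Sigma$ can be contracted within pieces of comparable size, and that the part of $\Sigma$ in a small spherical shell is connected within a proportionally wider shell (Definition~\ref{class}). These are quasisymmetrically invariant conditions on the metric space $\Sigma$. They hold in $\hat{\mathcal B}_{scat}$, by Proposition~\ref{inclusion}, and for every quasisymmetric image of a closed disc or ball. For all these scatterers, Theorem~\ref{bounds} gives existence, uniqueness and uniform bounds in some $L^p$ with $p>2$. No quantitative connectedness of $G$ is assumed.

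The exponent $\alpha$ cannot exceed $1/2$, and without the condition on shells there is no H\"older estimate at all (Remarks~\ref{half} and~\ref{wire}). Our constants and exponents are not explicit, and we do not treat the inverse problem.

The central step is Theorem~\ref{poincare}. It says that a closed $L^2$ form on $G$, supported within distance $t$ of $\Sigma$, has a primitive supported within distance $Ct$ whose norm is smaller by a factor $Ct$. By duality, we can cut off a field near $\Sigma$ without losing control of its curl. This cutoff replaces the reflections and changes of variables of \cite{LRX}.

Several ideas come from earlier work. The passage from cochains to forms through a partition of unity goes back to Weil \cite{Weil} and Whitney \cite{Whi}, and averaged commuting interpolants are familiar from finite elements \cite{Sch}. Semmes \cite{Sem} derived Poincar\'e inequalities from linear local contractibility. Subsection~\ref{forms} is a de Rham version of the quantitative Alexander duality of V\"ais\"al\"a \cite{Vai}; see also \cite{AV}. We use Widman's hole-filling argument \cite{Wid}, and we deduce stability from boundary decay as Davies does for scalar problems \cite{Dav}. The proof of the a priori estimate by contradiction follows the scheme of \cite{MR,LRX}.

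The paper is arranged as follows. Section~\ref{problem} formulates the problem. Section~\ref{scatterers} introduces the admissible scatterers and studies forms on their exterior. Section~\ref{layers} contains the Poincar\'e lemma, Maxwell compactness and Mosco convergence. The main results are stated and proved in Section~\ref{stability}. The Appendix proves Proposition~\ref{inclusion}.

\section{The scattering problem}\label{problem}

\subsection{Notation}
We write $B_t(x)$ for an open ball, $B_t=B_t(0)$, and $A(x;s,t)=\{y:\ s\le|y-x|\le t\}$. The Hausdorff distance is $d_H$. For a nonempty compact set $\Sigma$ we put
\[
G=\R^3\setminus\Sigma,\qquad \delta(x)=\dist(x,\Sigma),\qquad \Sigma_t=\{\delta<t\}.
\]
We choose $\zeta_t\in C_c^\infty(\Sigma_{2t})$ with $0\le\zeta_t\le1$, $\zeta_t=1$ on $\Sigma_t$ and $|\nabla\zeta_t|\le C/t$.

The \emph{a priori data} are numbers $r,R_0>0$, $L\ge2$, $0<\lambda_0<1<\lambda_1$, $0<\underline k<\overline k$, and the class $\mathcal M$ of Definition~\ref{coeff}. Constants depend only on these data, unless a further dependence is indicated. ``For small $t$'' means for all positive $t$ below such a constant. We put $B=B_{R_0+2}$ and fix a real $\chi\in C_c^\infty(B)$ equal to $1$ on $B_{R_0+1}$.

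Forms of degree $1$ and $2$ are identified with vector fields, so that $\rmd$ is the gradient, the curl and the divergence in degrees $0$, $1$ and $2$. We set
\[
\|u\|_V=\|u\|_{L^2(V)},\qquad \|u\|_{\rmd,V}^2=\|u\|_V^2+\|\rmd u\|_V^2.
\]
For $V$ open, $\D^q(V)$ is the space of smooth $q$-forms with compact support in $V$, and $X^q(V)$ is its closure in $\|\cdot\|_{\rmd,\R^3}$. Thus $X^0$, $X^1$, $X^2$ are $H^1_0$, $H_0(\mathrm{curl})$, $H_0(\mathrm{div})$, with their elements extended by zero. These agree with the spaces defined by integration by parts in \cite{LRX}, since the closure of an operator is its double adjoint.

We have $\rmd X^{q-1}\subset X^q$. By truncation and mollification, a form with $\|u\|_{\rmd,\R^3}<\infty$ that vanishes near $\Sigma$ belongs to $X^q(G)$. Finally, $u\in X_{loc}(G)$ means that $\varphi u\in X^1(G)$ for all $\varphi\in C_c^\infty(\R^3)$.

\subsection{Coefficients and weak formulation}

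\begin{defn}\label{coeff}
We let $\mathcal M$ be any set of pairs $(\epsilon,\mu)$ of measurable real symmetric tensors on $\R^3$ such that:
\begin{enumerate}[i)]
\item $\lambda_0I_3\le\epsilon,\mu\le\lambda_1I_3$, and $\epsilon=\mu=I_3$ outside $B_{R_0}$;
\item $\mathcal M$ is compact in $L^1(B_{R_0})$;
\item for each pair and each $k>0$, a solution of the Maxwell equations in a connected open set is zero if it vanishes on a ball.
\end{enumerate}
\end{defn}

The class $\mathcal N$ of piecewise Lipschitz coefficients in \cite{LRX} has these properties, by \cite[Lemmas~5.2 and~5.3]{LRX}. As in that paper, the incident waves are
\[
\E^i=\rmi k\,\big((\mathbf d\wedge\mathbf p)\wedge\mathbf d\big)e^{\rmi kx\cdot\mathbf d},\qquad \Hf^i=(\rmi k)^{-1}\curl\E^i,
\]
where $\underline k\le k\le\overline k$, $|\mathbf p|\le1$ and $|\mathbf d|=1$.

A field $u$ is \emph{radiating} if, outside some ball, $\curl\curl u=k^2u$ and the components of $u$ satisfy the Sommerfeld condition. This is equivalent to the Silver--M\"uller condition in \eqref{scat}. We use two classical facts \cite[Chapters~2 and~6]{CK}. If $u$ is radiating and the equation holds near $\{|x|\ge\rho\}$, then
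\begin{equation}\label{green}
u(x)=\int_{\partial B_\rho}\big(u\,\partial_\nu\Phi_k(x,\cdot)-\Phi_k(x,\cdot)\,\partial_\nu u\big),\qquad |x|>\rho,
\end{equation}
where $\Phi_k(x,y)=e^{\rmi k|x-y|}/(4\pi|x-y|)$. Moreover, the flux
\begin{equation}\label{flux}
\im\int_{\partial B_\rho}(\curl u)\cdot(\nu\wedge\overline u)
\end{equation}
is independent of $\rho$, and if it is zero then $u=0$ outside $B_\rho$ (Rellich's lemma). Formula \eqref{green} also holds when $\im k>0$ and $u\in L^2$.

Let
\[
a(u,v)=\int_{\R^3}\mu^{-1}(\curl u)\cdot(\curl\overline v)-k^2\epsilon u\cdot\overline v.
\]
A \emph{solution} of \eqref{scat} is a field $\E\in X_{loc}(G)$ such that $a(\E,v)=0$ for all $v\in\D^1(G)$ and $\E-\E^i$ is radiating, together with $\Hf=(\rmi k\mu)^{-1}\curl\E$. Both fields are zero on $\Sigma$.

\section{Admissible scatterers and differential forms on their exterior}\label{scatterers}

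\subsection{The class of scatterers}

\begin{defn}\label{class}
A nonempty compact set $\Sigma\subset\overline{B_{R_0}}$ belongs to $\Cl=\Cl(r,L,R_0)$ if, for all $x\in\Sigma$ and $0<t\le r$:
\begin{enumerate}
\item[(C1)] the inclusion of $\Sigma\cap\overline{B_t(x)}$ in $\Sigma\cap\overline{B_{Lt}(x)}$ is homotopic to a constant;
\item[(C2)] $\Sigma\cap A(x;t/2,t)$ is nonempty and lies in one connected component of $\Sigma\cap A(x;t/L,Lt)$.
\end{enumerate}
We write $\Sigma\in\Cl_{scat}$ if, in addition, $G$ is connected.
\end{defn}

These are local forms of linear local contractibility \cite{Sem} and annular linear connectedness \cite{Mac}. The set $\Sigma$ may have several components. We leave aside the empty scatterer, which is isolated for $d_H$ and for which Section~\ref{stability} applies with $\Sigma_t=\emptyset$.

\begin{prop}\label{inclusion}
For each class $\hat{\mathcal B}_{scat}$ of \cite[Definition~3.12]{LRX}, there are $r$, $L$, $R_0$ such that all its nonempty members belong to $\Cl_{scat}(r,L,R_0)$.
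\end{prop}

The proof is given in the Appendix.

\begin{rem}
By chaining, (C2) extends to shells with any fixed ratio of radii. A quasisymmetric map and its inverse distort ratios of distances from a point in a controlled way. Such maps therefore preserve (C1) and (C2), up to a change of $r$ and $L$.

In particular, every quasisymmetric image in $\R^3$ of a closed disc or ball belongs to some $\Cl_{scat}$. One example is the flat screen bounded by the von Koch snowflake. Others are the quasiconformal images of a disc with Hausdorff dimension arbitrarily close to $3$ constructed in \cite{GV}. By contrast, boundaries in $\hat{\mathcal B}_{scat}$ have finite area.
\end{rem}

\subsection{Compactly supported forms}\label{forms}
In this subsection and in Section~\ref{layers}, $\Sigma\in\Cl$ unless otherwise stated.

We recall three facts from \cite[Chapter~I]{BT}. A closed form of degree $1$ or $2$ with compact support in a ball has a primitive with compact support in that ball. The same is true for a $3$-form of integral zero in any connected open set. Finally, if $\omega$ is a smooth form on $V\times[0,1]$ and $\tau$ is the last variable, then
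\begin{equation}\label{homotopy}
\omega|_{\tau=1}-\omega|_{\tau=0}=\rmd I\omega+I\rmd\omega,\qquad I\omega=\int_0^1\iota_{\partial_\tau}\omega\,\rmd\tau.
\end{equation}

The first lemma is a classical construction \cite{Bor}, with the constants recorded.

\begin{lem}\label{retract}
There are constants $t_0,L_1>0$ and a continuous map $\pi:\Sigma_{t_0}\to\Sigma$ such that $|\pi(x)-x|\le L_1\delta(x)$.
\end{lem}

\begin{proof}
Subdividing Whitney cubes, take a locally finite triangulation of $G$ with $\diam\sigma\le\dist(\sigma,\Sigma)$ for every simplex $\sigma$. The simplices contained in $\Sigma_{2t_0}$ form a subcomplex that covers $G\cap\Sigma_{t_0}$. We send each of its vertices to a nearest point of $\Sigma$.

Suppose that $\pi$ is defined on the $j$-skeleton with $|\pi(x)-x|\le c_j\delta(x)$, where $c_0=1$. Let $\sigma$ have dimension $j+1$ and put $\ell=\dist(\sigma,\Sigma)$. Then $\ell\le\delta\le2\ell$ on $\sigma$, so $\diam\pi(\partial\sigma)\le(4c_j+1)\ell$. If $2(4c_j+1)t_0\le r$, condition (C1) extends $\pi$ over $\sigma$, and the bound holds with $c_{j+1}=(L+1)(4c_j+1)$. After three steps we put $L_1=c_3$ and $\pi(x)=x$ on $\Sigma$. The bound gives continuity at points of $\Sigma$.
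\end{proof}

Pulling back by this map moves supports away from $\Sigma$. Let $L_2=2L_1+2$.

\begin{lem}\label{push}
Let $s$ be small and let $\beta\in\D^q(G)$ satisfy $\rmd\beta=0$ on $\Sigma_{L_2s}$. Then there is $\gamma\in\D^{q-1}(G)$, supported within distance $L_2s$ of $\supp\beta$, such that $\beta+\rmd\gamma=0$ on $\Sigma_s$. Here $\D^{-1}=\{0\}$.
\end{lem}

\begin{proof}
The map $e(x)=\zeta_s(x)(\pi(x)-x)$ is continuous, has compact support in $\Sigma_{2s}$, vanishes on $\Sigma$ and satisfies $|e|\le2L_1s$. Choose a mollification $\tilde e$, still supported in $\Sigma_{2s}$, with $|\tilde e-e|<\dist(\supp\beta,\Sigma)$. Put $h(x,\tau)=x+\tau\tilde e(x)$ and $\gamma=Ih^*\beta$.

If $x\notin\Sigma_{2s}$ then $\partial_\tau h(x,\tau)=0$, and otherwise $h(x,\tau)\in\Sigma_{L_2s}$. Hence $Ih^*\rmd\beta=0$, and \eqref{homotopy} gives $\beta+\rmd\gamma=h(\cdot,1)^*\beta$. For $x\in\Sigma_s$ we have $|h(x,1)-\pi(x)|<\dist(\supp\beta,\Sigma)$, so this form vanishes on $\Sigma_s$.

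The support of $\gamma$ lies in the compact set of those $x$ for which $h(x,\tau)\in\supp\beta$ for some $\tau$. This set is within $2L_1s$ of $\supp\beta$, and it misses $\Sigma$ by the choice of $\tilde e$.
\end{proof}

\begin{cor}\label{cork}
\begin{enumerate}[i)]
\item For $x\in G$ and small $s$, the component of $G\cap B_{(L_2+1)s}(x)$ containing $x$ has a point $y$ with $\delta(y)\ge s$.
\item A Hausdorff limit of sets $\Sigma^n\in\Cl_{scat}$ has connected complement.
\end{enumerate}
\end{cor}

\begin{proof}
i) Apply Lemma~\ref{push} to a $3$-form $\beta$ of integral $1$ supported in a ball about $x$ contained in $G\cap B_s(x)$. By Stokes' theorem, $\beta+\rmd\gamma$ has integral $1$ over the component. So the component is not contained in $\Sigma_s$.

ii) Let $G$ be the complement of the limit and let $\theta\in\D^3(G)$ have integral zero. Fix a small $s$ such that $\theta=0$ on $\Sigma^n_{L_2s}$ for all large $n$. As $G^n$ is connected, $\theta$ has a primitive in $\D^2(G^n)$. By Lemma~\ref{push} it has one that vanishes on $\Sigma^n_s$, and this belongs to $\D^2(G)$ when $n$ is large. Thus every such $\theta$ has integral zero on each component of $G$. This is possible only if $G$ is connected.
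\end{proof}

The next lemma is the only place where (C2) is used.

\begin{lem}\label{exact}
Let $\rho$ be small, $z\in\R^3$ and $q\in\{1,2\}$. Every closed $\theta\in\D^q(G\cap B_\rho(z))$ has a primitive in $\D^{q-1}(G\cap B_{C\rho}(z))$.
\end{lem}

\begin{proof}
If the ball misses $\Sigma$ there is nothing to prove. Otherwise, after doubling $\rho$, we may assume that $z\in\Sigma$. Put $t=L\rho\ge2\rho$, and let $\rho$ be so small that $Lt\le r$. Write $\theta=\rmd\beta$ with $\beta\in\D^{q-1}(B_\rho(z))$. The form $\beta$ is closed on the open set $O=\R^3\setminus\supp\theta$, which contains $\Sigma$.

Let $q=1$. Then $\beta$ is locally constant on $O$. By (C1) it is constant on $\Sigma\cap\overline{B_t(z)}$. This set meets $A(z;t/2,t)$, where $\beta=0$. Hence $\beta$ vanishes on $\Sigma$, and so near $\Sigma$.

Let $q=2$. By (C1), the inclusion of $Y=\Sigma\cap\overline{B_{Lt}(z)}$ in $\Sigma$ is homotopic to a constant. By Tietze's theorem this homotopy extends to a homotopy of maps $\R^3\to\R^3$ from the identity to a constant. By compactness, the extension keeps some open neighbourhood $V$ of $Y$ inside $O$. Thus $\beta$ has zero integral along every loop in $V$, and $\beta=\rmd f$ on $V$ for a smooth $f$.

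The function $f$ is locally constant near $\Sigma\cap A(z;t/L,Lt)$, because $\beta$ vanishes there. By (C2), after subtracting a constant, $f=0$ near $\Sigma\cap A(z;t/2,t)$. Take $\tilde f\in C^\infty(\R^3)$ equal to $f$ near $Y$, and $\varphi\in C_c^\infty(B_t(z))$ equal to $1$ on $B_{t/2}(z)$. Then $\rmd(\varphi\tilde f)=\beta$ near $\Sigma\cap B_{t/2}(z)$, and both forms vanish near the rest of $\Sigma$. The required primitive is $\beta-\rmd(\varphi\tilde f)$.
\end{proof}

We now add a bound on the primitive. For $K\ge1$ let
\[
W_K(z,s)=B_{Ks}(z)\cap\{\delta>s/K\}.
\]

\begin{lem}\label{fill}
For every $K\ge1$ there are positive $K'$, $C_K$, $s_K$, depending only on $K$, $r$, $L$, with the following property. Let $s\le s_K$, $z\in\R^3$, $q\in\{1,2,3\}$, and let $\theta\in\D^q(W_K(z,s))$ be closed. If $q=3$, assume that $\theta$ has integral zero and is supported in one component of $G\cap B_{Ks}(z)$. Then $\theta=\rmd\beta$ with
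\[
\beta\in\D^{q-1}(W_{K'}(z,s)),\qquad \|\beta\|_{\R^3}\le C_Ks\|\theta\|_{\R^3}.
\]
\end{lem}

\begin{proof}
We may assume $\theta\ne0$. It has a primitive with compact support in $G\cap B_{CKs}(z)$, by Lemma~\ref{exact} if $q\le2$ and by the extra assumption if $q=3$. Lemma~\ref{push}, at scale $s/(KL_2)$, gives a primitive $\beta_1\in\D^{q-1}(W_{K_1}(z,s))$, where $K_1$ depends only on $K$, $r$, $L$.

Translate and dilate so that $z=0$ and $s=1$. Fix a grid of closed cubes of diameter $\eta=1/(8K_1)$, and let $P$ be the union of those that meet $W_{K_1}$. Whatever $\Sigma$ is, $P$ belongs to a finite family determined by $K_1$. For each member $P$ of this family, fix a smooth open set $V_P\supset P$ within distance $\eta$ of $P$. Then $W_{K_1}\subset V_P$ and $\overline{V_P}\subset W_{2K_1}$.

On a smooth bounded open set, $\rmd:X^{q-1}\to L^2$ has closed range; see for instance \cite{BPS}. Hence there is a closed $\gamma\in X^{q-1}(V_P)$ with $\|\beta_1-\gamma\|_{\R^3}\le C_P\|\theta\|_{\R^3}$. A fine enough mollification $\tilde\gamma$ is closed, belongs to $\D^{q-1}(W_{2K_1})$, and satisfies the same bound with $2C_P$. Take $\beta=\beta_1-\tilde\gamma$, $K'=2K_1$ and $C_K=2\max_PC_P$.
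\end{proof}

\section{A Poincar\'e lemma in boundary layers, compactness and Mosco convergence}\label{layers}

In the following theorem no boundary condition is imposed, and derivatives are distributions on $G$.

\begin{thm}\label{poincare}
There is $M\ge1$ such that the following holds for all $\Sigma\in\Cl$, $q\in\{1,2,3\}$ and small $t$. Let $J$ be a closed $q$-form in $L^2(G)$ that vanishes outside $\Sigma_t$. Then $J=\rmd F$ in $G$, where $F$ vanishes outside $\Sigma_{Mt}$ and
\[
\|F\|_G\le Mt\|J\|_G.
\]
\end{thm}

\begin{proof}
We build approximations of the identity that commute with $\rmd$ and, at scale $s$, only use values at distance at least $cs$ from $\Sigma$. Let $s_n=2^{-n}s_0$, where $s_0$ is small and will be fixed at the end. No constant depends on $s_0$.

\smallskip
\emph{Step 1: coverings.} For $n\ge0$ take a smooth partition of unity on $\R^3$ by functions $0\le\psi_{n,z}\in C_c^\infty(B_{s_n}(z))$, $z\in s_n\mathbb Z^3$, with $|\nabla\psi_{n,z}|\le C/s_n$. An \emph{index of level $n$} is a triple $i=(n,z,U_i)$, where $U_i$ is a component of $G\cap B_{s_n}(z)$. Put $\psi_i=\psi_{n,z}1_{U_i}$.

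For each level, the $\psi_i$ form a smooth partition of unity on $G$. A point $x\in G$ belongs to at most eight of the $U_i$, and all other $\psi_i$ of that level vanish on a common neighbourhood of $x$.

A \emph{$q$-simplex} is an ordered tuple $\sigma=(i_0,\dots,i_q)$, with repetitions allowed, whose levels differ by at most one and for which $U_\sigma=\bigcap_jU_{i_j}\neq\emptyset$. Its scale $s_\sigma$ is the largest $s_n$ among its levels. The face $\partial_j\sigma$ is obtained by deleting $i_j$. A $q$-cochain is a scalar function $c$ on the $q$-simplices, and $(\partial^*c)_\sigma=\sum_j(-1)^jc_{\partial_j\sigma}$.

\smallskip
\emph{Step 2: test forms.} We claim that there are a constant $K$ and, for each $q$-simplex with $q\le3$, a form $\theta_\sigma\in\D^{3-q}(G)$ such that
\begin{gather}
\int\theta_\sigma=1\ \ (q=0),\qquad \rmd\theta_\sigma=(-1)^q\sum_j(-1)^j\theta_{\partial_j\sigma}\ \ (q\ge1),\label{theta1}\\
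\supp\theta_\sigma\subset W_K(x,s_\sigma)\ \text{ for all }x\in U_\sigma,\qquad \|\theta_\sigma\|_G\le Cs_\sigma^{q-3/2}.\label{theta2}
\end{gather}
For an index $i$ of level $n$, apply Corollary~\ref{cork}~i) at a point of $U_i$ with $s=s_n$. Let $\theta_i$ be a standard bump of integral $1$ in $B_{s_n/2}(y)$. Since $U_i$ is connected and has diameter at most $2s_n$, \eqref{theta2} holds with some constant $K_0$. Moreover, for every $x\in U_i$, the support lies in the component of $G\cap B_{K_0s_n}(x)$ that contains $x$.

Suppose the forms are constructed up to dimension $q-1$, with constant $K_{q-1}$. Let $\sigma$ be a $q$-simplex and fix $x\in U_\sigma$. Its faces have scale $s_\sigma$ or $s_\sigma/2$. The sum in \eqref{theta1} is therefore supported in $W_{2K_{q-1}}(x,s_\sigma)$ and has norm at most $Cs_\sigma^{q-5/2}$. If $q=1$, it has integral zero and is supported in the component of $G\cap B_{2K_0s_\sigma}(x)$ containing $x$. If $q\ge2$, it is closed, because the faces of faces cancel in pairs. Lemma~\ref{fill} now gives $\theta_\sigma$. Since $\diam U_\sigma\le2s_\sigma$, increasing the resulting constant by $2$ gives \eqref{theta2} for all points of $U_\sigma$. Three such steps prove the claim.

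For a $q$-form $u\in L^2_{loc}(G)$ define the $q$-cochain $c_\sigma(u)=\int_Gu\wedge\theta_\sigma$. Integration by parts and \eqref{theta1} give
\begin{equation}\label{cochain}
c(\rmd u)=\partial^*c(u)\qquad\text{if }q\le2\text{ and }\rmd u\in L^2_{loc}(G).
\end{equation}
If $q=3$, then $\partial^*c(u)=0$. Indeed, for a $4$-simplex the function $\sum_j(-1)^j\theta_{\partial_j\sigma}$ has zero differential and compact support in $\R^3$, so it is zero.

\smallskip
\emph{Step 3: approximation of the identity.} Let $\{\lambda_i\}$ be either the partition $\{\psi_i\}$ of level $n$ on $G$, or the partition on $G\times[0,1]$ given by
\begin{equation}\label{mixed}
\lambda_i=(1-\tau)\psi_i\ \text{ at level }n,\qquad \lambda_i=\tau\psi_i\ \text{ at level }n+1.
\end{equation}
All other $\lambda_i$ are zero. For a $q$-cochain $c$ put
\[
\mathcal W(c)=\sum_{\sigma=(i_0,\dots,i_q)}c_\sigma\,\lambda_{i_0}\,\rmd\lambda_{i_1}\wedge\dots\wedge\rmd\lambda_{i_q}.
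\]
Near $x\in G$, the sum runs over all tuples formed from the at most sixteen relevant indices with $x\in U_i$. We have
\begin{equation}\label{commute}
\mathcal W(\partial^*c)=\rmd\mathcal W(c).
\end{equation}
In fact, the terms containing $c_{\partial_j\sigma}$ with $j\ge1$ sum to zero because $\sum_i\rmd\lambda_i=0$. Those with $j=0$ give $\rmd\mathcal W(c)$ because $\sum_i\lambda_i=1$.

Let $\Pi_nu=\mathcal W(c(u))$, for the partition of level $n$. By \eqref{cochain} and \eqref{commute}, $\Pi_n$ commutes with $\rmd$. By \eqref{theta2},
\begin{equation}\label{Pi}
|\Pi_nu(x)|\le Cs_n^{-3/2}\|u\|_{G\cap B_{Ks_n}(x)}.
\end{equation}
Hence the $\Pi_n$ are uniformly bounded on $L^\infty(G)$ and, by Fubini's theorem, on $L^2(G)$.

We show by induction on the degree that $\Pi_nu\to u$ as distributions on $G$, for every $u\in L^2_{loc}(G)$. By \eqref{Pi} and density, it suffices to treat $u=1_Du_0$, where $D\Subset G$ is a cube and $u_0$ is a constant form. The difference $\Pi_n(1_Du_0)-1_D\Pi_nu_0$ is uniformly bounded and vanishes at distance more than $Ks_n$ from $\partial D$. Since $\Pi_nu_0$ is uniformly bounded, it is enough to show that $\Pi_nu_0\to u_0$ as distributions. In degree $0$ we have $\Pi_nu_0=u_0$. In higher degree $u_0=\rmd v$ for a form $v$ with linear coefficients, and $\Pi_nu_0=\rmd\Pi_nv\to\rmd v$ by the inductive hypothesis.

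\smallskip
\emph{Step 4: summation over scales.} As $J$ is closed, $\partial^*c(J)=0$. For the partition \eqref{mixed}, $\omega_n=\mathcal W(c(J))$ is therefore a closed smooth form on $G\times[0,1]$. By \eqref{homotopy},
\[
\Pi_{n+1}J-\Pi_nJ=\rmd F_n,\qquad F_n=I\omega_n.
\]
Each term of $F_n$ contains only $q-1$ space derivatives of the $\lambda_i$. Thus \eqref{theta2} gives
\[
|F_n(x)|\le Cs_n^{-1/2}\|J\|_{G\cap B_{Ks_n}(x)}.
\]
It follows that $\|F_n\|_G\le Cs_n\|J\|_G$ and that $F_n=0$ outside $\Sigma_{t+Ks_n}$.

Now take $s_0=Kt$. The test forms of scale $s_0$ are supported in $\{\delta>t\}$, so $\Pi_0J=0$. The series $F=\sum_nF_n$ converges in $L^2(G)$, and $\rmd F=\lim_n\Pi_nJ=J$. Its norm and support are as stated.
\end{proof}

By duality we obtain a decomposition and a cutoff for forms with boundary conditions.

\begin{prop}\label{cutoff}
There is $\Lambda\ge4$ with the following property. For $q\in\{1,2\}$ and small $t$, every $u\in X^q(G)$ can be written as $u=\rmd\phi+w$, with $\phi\in X^{q-1}(G)$, $w\in X^q(G)$ and
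\begin{equation}\label{decomp}
\|\phi\|_{\Sigma_{2t}}+\|w\|_{\Sigma_{2t}}\le Ct\|u\|_{\rmd,\Sigma_{\Lambda t}}.
\end{equation}
The form $S_tu=u-\rmd(\zeta_t\phi)-\zeta_tw$ vanishes on $\Sigma_t$, equals $u$ outside $\Sigma_{2t}$, and satisfies
\begin{equation}\label{St}
\|u-S_tu\|_{\rmd,\R^3}\le C\|u\|_{\rmd,\Sigma_{\Lambda t}}.
\end{equation}
\end{prop}

\begin{proof}
We first show that, for $q\in\{0,1,2\}$, $u\in X^q(G)$ and small $s$,
\begin{equation}\label{layer}
\inf_{\phi\in\D^{q-1}(G)}\|u-\rmd\phi\|_{\Sigma_s}\le Ms\|\rmd u\|_{\Sigma_{Ms}}.
\end{equation}
The left side is the supremum of $|\int u\wedge J|$ over the $(3-q)$-forms $J$ in the unit ball of $L^2(G\cap\Sigma_s)$ that annihilate $\rmd\D^{q-1}(G)$. Extended by zero, such a $J$ is closed in $G$. Let $F$ be its primitive from Theorem~\ref{poincare}. Then $|\int u\wedge J|=|\int\rmd u\wedge F|$, first for $u\in\D^q(G)$ and then by closure. This gives \eqref{layer}.

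Put $\Lambda=4M^2$ and assume $\Lambda t\le1$. By \eqref{layer} with $s=4Mt$, there are $\phi_j\in\D^{q-1}(G)$ such that
\[
\|u-\rmd\phi_j\|_{\Sigma_{4Mt}}\le\Lambda t\|\rmd u\|_{\Sigma_{\Lambda t}}+1/j.
\]
Apply \eqref{layer} to $\phi_j$ with $s=4t$. After subtracting an element of $\rmd\D^{q-2}(G)$, we also have
\[
\|\phi_j\|_{\Sigma_{4t}}\le4Mt\|\rmd\phi_j\|_{\Sigma_{4Mt}}+1/j\le Ct\|u\|_{\rmd,\Sigma_{\Lambda t}}+C/j.
\]
The sequence $\zeta_{2t}\phi_j$ is bounded in $X^{q-1}(G)$. Any weak limit point $\phi$ satisfies \eqref{decomp}, with $w=u-\rmd\phi$. The other assertions follow from
\[
u-S_tu=\zeta_tu+\rmd\zeta_t\wedge\phi,\qquad \rmd(u-S_tu)=\zeta_t\,\rmd u+\rmd\zeta_t\wedge w.\qedhere
\]
\end{proof}

We shall not need $S_t$ to be linear. For $u\in X_{loc}(G)$ we use the potential $\phi$ of $\chi u$ and put $w=u-\rmd\phi$. Then \eqref{decomp} and the properties of $S_tu$ remain valid.

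\begin{cor}
Let $\Sigma\in\Cl$ and $D=B\setminus\Sigma$. The spaces $H_0(\mathrm{curl},D)\cap H(\mathrm{div},D)$ and $H_0(\mathrm{div},D)\cap H(\mathrm{curl},D)$ embed compactly in $L^2(D)$.
\end{cor}

\begin{proof}
Let $u_n\rightharpoonup0$ in one of these spaces, and regard $u_n$ as an element of $X^1(G)$ or $X^2(G)$, respectively. Fix a small $t$. The classical compactness theorem in $B$, applied to $(1-\zeta_{t/2})u_n$, shows that $u_n\to0$ in $L^2(B\setminus\Sigma_t)$. With $L^2$ scalar products,
\[
\|u_n\|_D^2=(u_n,S_tu_n)+(u_n,\rmd(\zeta_t\phi_n))+(u_n,\zeta_tw_n).
\]
The first term tends to zero. The other two are $O(t)$ uniformly in $n$, by \eqref{decomp} and an integration by parts in the second. Let $t\to0$.
\end{proof}

Closed subspaces $Y_n$ of a Hilbert space converge to $Y$ in the sense of Mosco if every element of $Y$ is a strong limit of elements of $Y_n$, and all weak limits along subsequences lie in $Y$. Equivalently, the orthogonal projections converge strongly. We embed $H(\mathrm{curl})$ spaces in $L^2(\R^3,\mathbb C^6)$ by extending $(u,\curl u)$ by zero.

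\begin{cor}\label{mosco}
Let $\Sigma^n\in\Cl$ converge to a compact set $\Sigma$ in the Hausdorff distance. Then $H_0(\mathrm{curl},G^n)\to H_0(\mathrm{curl},G)$ and $H(\mathrm{curl},G^n)\to H(\mathrm{curl},G)$ in the sense of Mosco.
\end{cor}

\begin{proof}
Put $t_n=d_H(\Sigma^n,\Sigma)+1/n$. Each element of $\D^1(G)$ lies in $X^1(G^n)$ for large $n$. Conversely, let $u_n\in X^1(G^n)$ converge weakly to $u$ along a subsequence. The cutoffs $S_{t_n}u_n$, taken relative to $\Sigma^n$, vanish near $\Sigma$ and are bounded in $X^1(G)$. By \eqref{decomp}, $u_n-S_{t_n}u_n\to0$ as distributions on $\R^3$. So $u\in X^1(G)$, which proves the first assertion.

The space $H(\mathrm{curl},G^n)$ is the orthogonal complement of $\{(\curl v,-v):v\in X^1(G^n)\}$ in $L^2(G^n,\mathbb C^6)$. It therefore remains to show that $|G^n\triangle G|\to0$. We have $G\setminus G^n\subset G\cap\Sigma_{t_n}$. If $x\in G^n\setminus G$, Corollary~\ref{cork}~i) for $\Sigma^n$, with $s=2t_n$, shows that $G\cap B_{Ct_n}(x)$ contains a ball of radius $t_n$. Integrating in $x$ gives $|G^n\setminus G|\le C|G\cap\Sigma_{Ct_n}|$. This tends to zero, since $G\cap\Sigma_t$ decreases to the empty set.
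\end{proof}

The Mosco theorem \cite[Theorem~4.1]{LRX} is stated for a class that allows cusps and is not contained in $\Cl$. Neither it nor Corollary~\ref{mosco} contains the other, and neither is used below.

\section{Uniform bounds and H\"older stability for the scattering problem}\label{stability}

Let $\Sigma\in\Cl_{scat}$ and $(\epsilon,\mu)\in\mathcal M$. In the first two results we allow complex $k$, with $\underline k\le\operatorname{Re}k\le\overline k$ and $0\le\im k\le1$. We say that $u\in X_{loc}(G)$ has \emph{residual at most $N$} if
\begin{equation}\label{residual}
|a(u,v)|\le N\|v\|_{\rmd,B}\qquad\text{for all }v\in\D^1(G).
\end{equation}
By density, \eqref{residual} extends to compactly supported $v\in X^1(G)$, and to all $v\in X^1(G)$ if $u\in X^1(G)$. In the latter case we also have
\begin{equation}\label{coercive}
-\im\frac{a(u,u)}{k}=\im k\int_{\R^3}|k|^{-2}\mu^{-1}(\curl u)\cdot(\curl\overline u)+\epsilon u\cdot\overline u.
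\end{equation}

\begin{lem}\label{decay}
There is a constant $\alpha>0$ such that, if $u$ has residual at most $N$, then
\[
\|u\|_{\rmd,\Sigma_t}\le C\big(t^\alpha\|u\|_{\rmd,B}+N\big)\qquad\text{for }0<t\le1.
\]
\end{lem}

\begin{proof}
Let $f(t)=\|u\|_{\rmd,\Sigma_t}^2$. For small $t$, write $u=\nabla\phi+w$ as in Proposition~\ref{cutoff}, and put $\zeta=\zeta_t$. The fields
\[
v_1=\zeta w,\qquad v_2=\nabla(\zeta\phi)=\zeta u-\zeta w+\phi\nabla\zeta
\]
belong to $X^1(G)$ and have norm at most $Cf(\Lambda t)^{1/2}$ there. Since $\curl w=\curl u$ and $\curl v_2=0$,
\begin{align*}
a(u,v_1)-k^{-2}a(u,v_2)={}&\int\zeta\big(\mu^{-1}(\curl u)\cdot(\curl\overline u)+\epsilon u\cdot\overline u\big)\\
&+\int\big(\mu^{-1}(\curl u)\cdot(\nabla\zeta\wedge\overline w)+\overline\phi\,\epsilon u\cdot\nabla\zeta\big)\\
&-(k^2+1)\int\zeta\epsilon u\cdot\overline w.
\end{align*}
The first integral is at least $f(t)/C$. The integrand of the second vanishes outside $\Sigma_{2t}\setminus\Sigma_t$. From \eqref{decomp} and \eqref{residual} we get
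\[
f(t)\le C\Big[\big(f(\Lambda t)-f(t)\big)^{1/2}+tf(\Lambda t)^{1/2}+N\Big]f(\Lambda t)^{1/2}.
\]
For small $t$, Young's inequality gives
\[
f(t)\le C_1\big(f(\Lambda t)-f(t)\big)+\tfrac12f(\Lambda t)+C_1N^2.
\]
Thus $f(t)\le\vartheta f(\Lambda t)+N^2$ with $\vartheta=(C_1+\frac12)/(C_1+1)<1$. Iteration gives $f(t)\le C(t^{2\alpha}f(1)+N^2)$, where $\Lambda^{-2\alpha}=\vartheta$. Finally, $\Sigma_1\subset B$.
\end{proof}

\begin{prop}\label{apriori}
Let $u$ have residual at most $N$. Assume that $u$ is radiating if $k$ is real, and that $u\in X^1(G)$ if $\im k>0$. Then $\|u\|_{\rmd,B_R}\le C_RN$ for every $R>0$.
\end{prop}

\begin{proof}
Outside $\overline B$ we have $\curl\curl u=k^2u$, hence $\Delta u+k^2u=0$. Let $B'=B_{R_0+4}$. Interior estimates and \eqref{green} with $\rho=R_0+3$ give $\|u\|_{\rmd,B_R}\le C_R\|u\|_{\rmd,B'}$. It is therefore enough to prove the estimate on $B'$.

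If it fails, there are admissible $\Sigma^n$, $(\epsilon_n,\mu_n)$, $k_n$ and fields $u_n$ with $\|u_n\|_{\rmd,B'}=1$ and residuals at most $N_n\to0$. Denote the corresponding forms by $a_n$. By \eqref{coercive}, $\im k_n\le CN_n$. After passing to a subsequence, we may assume that:
\begin{itemize}
\item $k_n\to k\in[\underline k,\overline k]$, and $(\epsilon_n,\mu_n)\to(\epsilon,\mu)\in\mathcal M$ almost everywhere;
\item $\Sigma^n$ converges to a compact set $\Sigma$ in the Hausdorff distance;
\item $u_n\to u$ weakly in $H(\mathrm{curl},B_R)$ for all $R$, and locally uniformly with all derivatives outside $\overline B$.
\end{itemize}
The limit solves the Maxwell equations in $G=\R^3\setminus\Sigma$. It satisfies \eqref{green}, so it is radiating. We shall not need a boundary condition for $u$, nor that $\Sigma\in\Cl$.

Let $\varphi\in C_c^\infty(\R^3)$ be real, radial and equal to $1$ near $\overline B$. Then $|a_n(u_n,\varphi u_n)|\le N_n$. Taking imaginary parts and passing to the limit, we find
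\[
\im\int(\curl u)\cdot(\nabla\varphi\wedge\overline u)=0.
\]
In polar coordinates, this says that the flux \eqref{flux} is zero. Hence $u=0$ outside $\overline B$. By Corollary~\ref{cork}~ii), $G$ is connected, so unique continuation gives $u=0$ in $G$.

We claim that $\|u_n\|_{\rmd,Y}\to0$ for every compact $Y\subset G$. By \eqref{residual} and the Hahn--Banach theorem, there are $P_n,Q_n\to0$ in $L^2(\R^3)$ with
\[
a_n(u_n,v)=\int P_n\cdot(\curl\overline v)+Q_n\cdot\overline v\qquad\text{for all }v\in\D^1(G^n).
\]
Thus $g_n=\mu_n^{-1}\curl u_n-P_n$ satisfies $\curl g_n=k_n^2\epsilon_nu_n+Q_n$ in $G^n$. On every ball $D\Subset G$, both $u_n$ and $g_n$ tend weakly to zero in $H(\mathrm{curl},D)$. For two such sequences, the div-curl lemma \cite{Mur} states that
\[
(\curl g_n)\cdot\overline{u_n}\to0\quad\text{and}\quad g_n\cdot(\curl\overline{u_n})\to0
\]
as distributions on $D$. Testing with nonnegative functions and using ellipticity proves the claim.

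Fix $t\le1/2$. For large $n$ we have $\Sigma_t\subset\Sigma^n_{2t}$. Lemma~\ref{decay} and the claim give
\[
1\le\|u_n\|_{\rmd,\Sigma^n_{2t}}+\|u_n\|_{\rmd,\overline{B'}\setminus\Sigma_t}\le Ct^\alpha+o(1).
\]
This is a contradiction when $t$ is small.
\end{proof}

We can now prove the two main results. By \emph{admissible data} we mean $\Sigma\in\Cl_{scat}$, $(\epsilon,\mu)\in\mathcal M$, $k\in[\underline k,\overline k]$, $|\mathbf p|\le1$ and $|\mathbf d|=1$.

\begin{thm}\label{bounds}
For all admissible data, problem \eqref{scat} has exactly one solution. There are $\alpha>0$, $p>2$ and $C$, depending only on the a priori data, and $C_R$, depending also on $R$, such that
\begin{align}
\|\E\|_{L^p(B_R)}+\|\Hf\|_{L^p(B_R)}&\le C_R&&\text{for }R>0,\label{Lp}\\
\|\E\|_{L^2(\Sigma_t)}+\|\Hf\|_{L^2(\Sigma_t)}&\le Ct^\alpha&&\text{for }0<t\le1,\label{thin}\\
|\E^s(x)|+|\Hf^s(x)|&\le C|x|^{-1}&&\text{for }|x|\ge R_0+1/2.\label{far}
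\end{align}
\end{thm}

\begin{proof}
Uniqueness is Proposition~\ref{apriori} with $N=0$. For existence, let $\E_0=(1-\chi)\E^i$ and $F=k^2\E_0-\curl\curl\E_0$. The field $F$ is smooth, uniformly bounded and supported in $B$. Let $a_j$ be the form with wavenumber $k+\rmi/j$. By \eqref{coercive} and the Lax--Milgram lemma, there is $u_j\in X^1(G)$ with $a_j(u_j,v)=\int F\cdot\overline v$ for all $v\in X^1(G)$.

Proposition~\ref{apriori} gives $\|u_j\|_{\rmd,B_R}\le C_R$. A local weak limit $u$ belongs to $X_{loc}(G)$ and is radiating by \eqref{green}. Then $\E=\E_0+u$ solves \eqref{scat}, and $\|\E\|_{\rmd,B_R}\le C_R$. Lemma~\ref{decay} gives \eqref{thin}. Interior estimates and \eqref{green} with $\rho=R_0+1/4$ give \eqref{far}.

For \eqref{Lp} we use the following interior estimate, which is the result of \cite{Dru} recalled in \cite[Proposition~3.1]{LRX}, applied after a cutoff. There is $p_0>2$, depending only on $\lambda_0$ and $\lambda_1$, such that $\|v\|_{L^{p_0}(B_1)}\le C\|v\|_{H(\mathrm{curl},B_2)}$ whenever $\nabla\cdot(bv)=0$ in $B_2$ for a measurable symmetric tensor $b$ with $\lambda_0I_3\le b\le\lambda_1I_3$. By scaling, $U=(\E,\Hf)$ satisfies
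\[
\|U\|_{L^p(B_s(x))}\le Cs^{3/p-3/2}\|U\|_{B_{2s}(x)}
\]
if $2\le p\le p_0$, $s\le1$ and $B_{2s}(x)\subset G$.

For $t\le1/4$, cover $\{t\le\delta<2t\}$ by balls of radius $t/4$, centred in this set, whose doubles have bounded overlap. Since $p\ge2$, summation and \eqref{thin} give
\[
\|U\|_{L^p(\{t\le\delta<2t\})}\le Ct^{3/p-3/2}\|U\|_{\Sigma_{3t}}\le Ct^{\alpha+3/p-3/2}.
\]
Choose $p\in(2,p_0]$ so that the last exponent is positive, and sum over dyadic $t$. The rest of $G\cap B_R$ is covered by balls of a fixed radius.
\end{proof}

\begin{thm}\label{main}
Let $(\Sigma,\epsilon,\mu,k,\mathbf p,\mathbf d)$ and $(\Sigma',\epsilon',\mu',k',\mathbf p',\mathbf d')$ be admissible data, with solutions $(\E,\Hf)$ and $(\E',\Hf')$. Extend the fields and their curls by zero on the respective scatterers. Let $\alpha$ and $p$ be as in Theorem~\ref{bounds}, let $\alpha'=1/2-1/p$, and put
\[
\varepsilon=d_H(\Sigma,\Sigma')^\alpha+\|(\epsilon-\epsilon',\mu-\mu')\|_{L^1(\R^3)}^{\alpha'}+|k-k'|+|\mathbf p-\mathbf p'|+|\mathbf d-\mathbf d'|.
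\]
Then, for every $R>0$,
\begin{multline}\label{holder}
\|(\E-\E',\Hf-\Hf')\|_{L^2(B_R)}\\
+\|(\curl\E-\curl\E',\curl\Hf-\curl\Hf')\|_{L^2(B_R)}\le C_R\,\varepsilon,
\end{multline}
where $C_R$ depends only on $R$ and the a priori data.
\end{thm}

\begin{proof}
Let $b=|\epsilon-\epsilon'|+|\mu-\mu'|$. This function is bounded and supported in $\overline{B_{R_0}}$. For any solution $U$ with admissible data, H\"older's inequality and \eqref{Lp} give
\begin{equation}\label{product}
\|bU\|_{\R^3}\le\|b\|_{L^{1/\alpha'}}\|U\|_{L^p(B)}\le C\|b\|_{L^1}^{\alpha'}.
\end{equation}
By \eqref{product} and the Maxwell equations, it suffices to prove that $\|\E-\E'\|_{\rmd,B_R}\le C_R\varepsilon$. We may change the scatterer, the coefficients and the incident wave one at a time, since the intermediate data are admissible.

\smallskip
\emph{Step 1: the scatterer.} Let $t=2d_H(\Sigma,\Sigma')>0$. By Theorem~\ref{bounds} we may assume that $t$ is small. Let $S_t$ and $S'_t$ be the cutoffs for $\Sigma$ and $\Sigma'$. The field $S_t\E$ vanishes near $\Sigma'$. Hence $u=S_t\E-\E'$ belongs to $X_{loc}(G')$, and it is radiating.

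Let $v\in\D^1(G')$. The field $S'_tv$ has compact support and vanishes near $\Sigma$, so $a(\E,S'_tv)=0$. Also $a(\E',v)=0$. Therefore
\[
a(u,v)=a(S_t\E-\E,v)+a(\E,v-S'_tv).
\]
Both $S_t\E-\E$ and $v-S'_tv$ vanish outside $\Sigma_{3t}$. By \eqref{St}, each term is at most $C\|\E\|_{\rmd,\Sigma_{\Lambda t}}\|v\|_{\rmd,B}$. Proposition~\ref{apriori} for $\Sigma'$, and \eqref{St} once more, give
\begin{equation}\label{local}
\|\E-\E'\|_{\rmd,B_R}\le C_R\|\E\|_{\rmd,\Sigma_{\Lambda t}}.
\end{equation}
By \eqref{thin}, the right side is at most $C_Rt^\alpha$.

\smallskip
\emph{Step 2: the coefficients.} Let $a'$ be the form for $(\epsilon',\mu')$. The field $\E-\E'$ is radiating, and $a'(\E-\E',v)=a'(\E,v)-a(\E,v)$ for $v\in\D^1(G)$. By \eqref{product}, its residual is at most $C\|b\|_{L^1}^{\alpha'}$. Proposition~\ref{apriori} applies.

\smallskip
\emph{Step 3: the incident wave.} Let $V_\kappa$ be the right side of \eqref{green} with $u=\E^s$, $\rho=R_0+1/4$, and $\Phi_\kappa$ in place of $\Phi_k$. For $|x|>\rho$ we have $\E=\E^i+k^{-2}\curl\curl V_k$. Put
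\[
Z=(\E^i)'+(k')^{-2}\curl\curl V_{k'}.
\]
The second summand is a radiating solution for the wavenumber $k'$. The Cauchy data of $\E^s$ on $\partial B_\rho$ are uniformly bounded, and $\Phi_\kappa$ is smooth in $\kappa$. Hence $Z-\E$ and its derivatives up to order two are bounded by $C_R\varepsilon$ on $B_R\setminus B_{R_0+1}$.

Let $\tilde\E=\E+(1-\chi)(Z-\E)\in X_{loc}(G)$. In $G$,
\begin{multline*}
\curl(\mu^{-1}\curl\tilde\E)-(k')^2\epsilon\tilde\E\\
=(k^2-(k')^2)\epsilon\E+\big(\curl\curl{}-(k')^2\big)\big((1-\chi)(Z-\E)\big).
\end{multline*}
The right side has norm at most $C\varepsilon$ in $L^2(B)$. The left side vanishes outside $\supp\chi$, where $\tilde\E=Z$. Thus, for the wavenumber $k'$, the field $\tilde\E-\E'$ is radiating and has residual at most $C\varepsilon$. Proposition~\ref{apriori} completes the proof.
\end{proof}

By Proposition~\ref{inclusion}, the choice $\mathcal M=\mathcal N$ recovers \cite[Theorems~5.5 and~5.6]{LRX}. We end with two limits on further improvement. In both, $\epsilon=\mu=I_3$.

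\begin{rem}\label{half}
If the class contains the balls $\overline{B_{\rho+h}}$ for all sufficiently small $h\ge0$, the exponent of $d_H$ cannot exceed $1/2$. Let $\Sigma=\overline{B_\rho}$, $\Sigma'=\overline{B_{\rho+h}}$ and $\E^i\ne0$. The field $(\E,\Hf)$ is smooth up to $\partial B_\rho$. It is not identically zero there, for otherwise its zero extension would be an entire solution, hence zero, contrary to \eqref{far}. Since $(\E',\Hf')=0$ on $\Sigma'\setminus\Sigma$, the left side of \eqref{holder} is at least $ch^{1/2}$.

On the other hand, if $\Sigma$ is a fixed smooth obstacle, then $(\E,\Hf)$ is bounded. So \eqref{local} gives the exponent $1/2$ for every $\Sigma'\in\Cl_{scat}$, however rough, with a constant depending on $\Sigma$.
\end{rem}

\begin{rem}\label{wire}
Under (C1) alone, \eqref{holder} fails for every $\alpha>0$. Let $\Sigma^0$ be the circle of radius $\rho<\pi/(2k)$ about the origin in the plane $x_3=0$. Let $\Sigma^h$ be its closed $h$-neighbourhood, $0<h\le\rho/2$. Nearest point projection shows that these sets satisfy (C1) uniformly. The circle has zero capacity, so the solution for $\Sigma^0$ is $\E^i$. Take $\mathbf d=e_1$ and $\mathbf p=e_2$. By Stokes' theorem, $\E^i$ has nonzero circulation along $\Sigma^0$.

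Let $j_h$ be $(\pi h^2)^{-1}1_{\Sigma^h}$ times the azimuthal unit vector. It is divergence free. Its Biot--Savart field $b_h$ satisfies $\curl b_h=j_h$ and, as $h\to0$,
\[
\|b_h\|_{\R^3}^2=\iint\frac{j_h(x)\cdot j_h(y)}{4\pi|x-y|}\,\rmd x\,\rmd y\le C\log(1/h).
\]
The solution $\E^h$ for $\Sigma^h$ vanishes on $\Sigma^h$, so
\[
\int\E^i\cdot j_h=\int\curl\big(\chi(\E^i-\E^h)\big)\cdot b_h.
\]
The left side tends to the circulation. Hence $\|\E^i-\E^h\|_{\rmd,B}\ge c(\log(1/h))^{-1/2}$ for $h$ near zero, although $d_H(\Sigma^h,\Sigma^0)=h$.
\end{rem}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{inclusion}]
Here constants depend only on the parameters of $\hat{\mathcal B}_{scat}$. Its members lie in a fixed ball and have connected complement. Besides this, we use only the following part of \cite[Definition~3.9]{LRX}.

Let $Q=(-1,1)^2\times(0,1)$, $\Gamma=[-1,1]^2\times\{0\}$ and $m(y)=\dist(y,\partial Q\setminus\Gamma)$. A \emph{chart} is a homeomorphism $T$ of $Q$ onto an open subset of $G$ such that $T$ and $T^{-1}$ are locally $K$-Lipschitz, and the $K$-Lipschitz extension of $T$ to $\overline Q$ maps $\Gamma$ into $\Sigma$. There are constants $K\ge1$, $r_1>0$ and $\kappa\in(0,1]$ with this property: if $z\in\partial\Sigma$ and $U$ is a component of $G\cap B_{r_1}(z)$ with $z\in\partial U$, then some chart satisfies $U\cap B_{r_1/2}(z)\subset T(Q\cap\{m\ge\kappa\})$.

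Taking for $z$ a nearest point of $\Sigma$, we see that every $x\in G\cap\Sigma_{r_1/2}$ equals $T(y)$ for some chart and some $y\in Q$ with $m(y)\ge\kappa$.

Short paths lift to charts. Consider a path of length $l<m(y)/K$ that starts at $T(y)$ and lies in $G$, except perhaps for its end point. While it stays in $T(Q)$, its lift has length at most $Kl$, so it cannot approach $\partial Q\setminus\Gamma$. The lift can reach $\Gamma$ only when the path reaches $\Sigma$. Thus the whole path lifts, and the lift ends on $\Gamma$ if the path ends on $\Sigma$.

Applying this to a shortest segment from $T(y)$ to $\Sigma$, we obtain
\begin{equation}\label{height}\tag{A.1}
y_3\le(4K/\kappa)\,\delta(T(y))\qquad\text{if }m(y)\ge\kappa/4.
\end{equation}
When the segment is too long to be lifted in this way, \eqref{height} follows from $y_3\le1$.

\smallskip
\emph{Condition} (C1). Let $\ell=\kappa/(4K)$. Choose a maximal family of points $x_j=T_j(y^j)$ in $G\cap\Sigma_{r_1/2}$, with $m(y^j)\ge\kappa$, whose mutual path distances in $G$ are at least $\ell$. The sets $T_j(Q\cap B_{\ell/(2K)}(y^j))$ are disjoint, lie in a fixed ball and have measure bounded below. So the family has $n\le C$ members.

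Let $g:[0,\infty)\to[0,1]$ be continuous, with $g=1$ on $[0,\kappa/4]$ and $g=0$ on $[\kappa/2,\infty)$. Define
\[
P_j(T_j(y))=T_j\big(y_1,y_2,g(m(y))y_3\big)\quad\text{for }y\in Q,
\]
and let $P_j$ be the identity outside $T_j(Q)$. By \eqref{height}, each $x\in G$ is joined to $P_j(x)$ by a path of length at most $C\delta(x)$ that lies in $G$, except perhaps for its end point. In particular, $P_j$ is continuous at points of $\Sigma$. It is continuous on $T_j(Q)$, and it is the identity outside the compact set $T_j(\overline Q\cap\{m\ge\kappa/4\})\subset T_j(Q)\cup\Sigma$. So it is continuous on $\R^3$.

Put $\pi=P_n\circ\dots\circ P_1$. Each factor increases $\delta$ by at most a constant factor. Hence the paths followed by $x$ have total length at most $C_2\delta(x)$, for a constant $C_2$. Let $x\in G\cap\Sigma_{r_1/2}$ with $C_2\delta(x)<\ell$. By maximality, $x$ is at path distance less than $\ell$ from some $x_j$. Then $P_{j-1}\circ\dots\circ P_1(x)$ either lies in $\Sigma$, or is at path distance less than $2\ell$ from $x_j$. In the second case it lies in $T_j(Q\cap\{m\ge\kappa/2\})$, by lifting, and $P_j$ sends it into $\Sigma$.

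Thus $\pi$ retracts a uniform neighbourhood of $\Sigma$ onto $\Sigma$, with $|\pi(x)-x|\le C_2\delta(x)$. For $x\in\Sigma$ and small $t$, the homotopy $(z,\tau)\mapsto\pi((1-\tau)z+\tau x)$ proves (C1).

\smallskip
\emph{Condition} (C2). Fix $x\in\Sigma$. For a chart $T$ and $\rho\le1$, let
\[
Z_\rho=\{y\in\Gamma:\ |T(y)-x|\le\rho\}.
\]
This set is covered by $n_0$ discs of radius $\rho$, where $n_0$ depends only on $K$. Indeed, as $y$ runs over a $\rho$-separated subset of $Z_\rho$, the sets $T(Q\cap B_{\rho/2}(y))$ are disjoint, have measure at least $c\rho^3$, and lie in $B_{(K+1)\rho}(x)$.

Let $t$ be small and $A=A(x;t/2,t)$. We first show that $A$ meets $\Sigma$. If $A$ has a point in $G$, lift a shortest segment from it to $\Sigma$. This gives a chart for which the connected set $T(\Gamma)\subset\Sigma$ meets $\overline{B_{2t}(x)}$. By (C1), $T(\Gamma)$ lies in the component of $\Sigma$ containing $x$. For small $t$, the covering bound shows that $Z_t\ne\Gamma$. So this component leaves $\overline{B_t(x)}$, and it meets $A$.

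Put $\eta=1/(8Kn_0)$ and $Y=\Sigma\cap A(x;\eta t,6K^2t)$. Consider an arc in $A$ of length at most $4t$, with end points in $\Sigma$ and interior in $G$. We claim that its end points are joined by a path in $Y$.

Lifting from an interior point, we write them as $T(y')$ and $T(y'')$, where $y',y''\in\Gamma$, $|y'-y''|\le4Kt$ and $m(y'),m(y'')\ge\kappa/2$. Both $y'$ and $y''$ are at distance at least $t/(4K)$ from $Z_{\eta t}$. Let $e$ be a horizontal unit vector orthogonal to $y''-y'$. The projection of $Z_{\eta t}$ on the direction $e$ has length at most $2n_0\eta t<t/(2K)$. So there is $s$, with $|s|<t/(4K)$, such that the segment from $y'+se$ to $y''+se$ misses $Z_{\eta t}$. For small $t$, the polygonal line through $y'$, $y'+se$, $y''+se$, $y''$ lies in $\Gamma\setminus Z_{\eta t}$ and within $5Kt$ of $y'$. Its image is the required path.

Finally, suppose that two points of $\Sigma\cap A$ lie in different components of the compact set $Y$. Then $Y$ is the disjoint union of two compact sets $Y_1$ and $Y_2$, each containing one of the points. Join the points by an arc in $A$ of length at most $4t$. Between its last visit to $Y_1$ and its next visit to $Y_2$, the arc lies in $G$. This contradicts the claim, and (C2) follows.
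\end{proof}

\end{document}
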